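\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\begin{document}

\begin{center}
{\LARGE End of Mixmaster oscillations\\[4pt] by quasiclassical fluctuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the quasiclassical description of the Mixmaster universe, quantum fluctuations have been found numerically to weaken chaos without removing it. Here, it is proved that they eventually remove it from the mean geometry, for every solution and every nonzero value of $\hbar$. The uncertainty relation bounds an asymptotically decreasing quantity from below, which limits the total amount of billiard motion. As a result, the oscillations stop, all Kasner exponents become positive, and the histories of the mean anisotropy have zero entropy. The basins of the wedge-shaped exits have boundaries of dimension at most one. The mechanism extends to correlated and non-Gaussian states and to other cosmological billiards.
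\end{abstract}

In the Belinskii--Khalatnikov--Lifshitz (BKL) scenario, the big bang is approached through an endless sequence of Kasner epochs \cite{BKL,Mixmaster}. The anisotropy of space then moves at unit speed on a billiard table in the hyperbolic plane. This motion has a positive Lyapunov exponent \cite{Chitre}, and its outcomes are separated by fractal boundaries \cite{Farey}. Similar tables appear in supergravity and string theory \cite{Billiards}. Classically, the oscillations can be stopped by a scalar field or a stiff fluid \cite{Stiff}.

Several quantum effects have been proposed to play the same role in vacuum. They include bounded curvature \cite{NonChaos}, affine quantization \cite{Affine}, and polymer or deformed commutation relations \cite{Deformed}. Each of them relies on a particular modification of the dynamics.

Bojowald, Brizuela, Calizaya Cabrera and Uria instead considered only the spread of a wave packet, using a Gaussian closure for its moments \cite{Letter,Long}. They showed that the corners of the potential are closed off. For 160 choices of the quantum initial data they measured basin boundaries of dimension between $1.21$ and $1.58$, compared with the classical $1.86$, and concluded that chaos is reduced but persists. Brizuela and Uria had earlier found ranges of Kasner parameters in which a truncated moment system has no further transitions \cite{KasnerMap}. In the Gaussian model, however, every such epoch is ended by the spreading of the packet \cite{Long}. To our knowledge, the fate of its solutions at the singularity has not been determined.

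Here, we show that in all these solutions the billiard motion of the mean anisotropy dies out. The proof uses the full exponential potential. It requires no sharp-wall limit, no adiabatic approximation and no restriction to generic data.

We write the scale factors as $\ln a_i=\alpha+w_i\cdot\beta$, with $\beta=(\beta_+,\beta_-)$, $w_{1,2}=(1,\pm\sqrt3)$ and $w_3=(-2,0)$. Time is $t=-\alpha$, so the singularity lies at $t\to\infty$, and momenta are oriented accordingly. From now on $\beta$ and $p$ denote expectation values, and the mean geometry is described by
\begin{equation}
x_i=-\langle\ln\hat a_i\rangle=t-w_i\cdot\beta .
\end{equation}
The Hamiltonian of Ref.~\cite{Long}, Eq.~(19), is given by
\begin{equation}\label{H}
H^2=|p|^2+E+W,\qquad E=\Delta(p_+^2)+\Delta(p_-^2)=\sum_\pm\Big(p_{s_\pm}^2+\frac{U_\pm}{s_\pm^2}\Big),
\end{equation}
where $s_\pm$ are the widths of the packet and $U_\pm\geq\hbar^2/4$ are constants. The potential is
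\begin{equation}\label{W}
W=2e^{4\alpha}V_{\rm Q}=\frac13\sum_iA_i-\frac23\sum_{i<j}B_{ij},\qquad
A_i=\langle\hat a_i^4\rangle,\quad B_{ij}=\langle\hat a_i^2\hat a_j^2\rangle .
\end{equation}
We also write $A=A_1+A_2+A_3$.

More general closures can be treated at the same time. Let $\hat\beta$ be distributed as $\beta+SZ$, where $Z$ is a fixed random vector with zero mean and unit covariance. The covariance matrix of the packet is $\Sigma=SS^T$, and we put $|S|^2={\rm tr}\,\Sigma$. We consider two classes, each with an exponent $q>1$.
\begin{itemize}
\item[(a)] $Z$ is Gaussian and $q=2$. The model of Refs.~\cite{Letter,Long} has $S={\rm diag}(s_+,s_-)$. We also allow a single width $s_+=s_-$, or a general $S$ with all cross-correlations retained in the second moments.
\item[(b)] $S$ is diagonal and $E$ is as in (\ref{H}). The two components of $Z$ are independent, with the same even, everywhere finite cumulant generating function $L$, which obeys
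\begin{equation}\label{tail}
z\,{\rm d}L/{\rm d}z-qL=O(\ln(2+|z|)).
\end{equation}
By Laplace's method, this class contains the densities proportional to $e^{-|z/z_0|^r}$ for all $r>1$, with $q=r/(r-1)$.
\end{itemize}
We set $\nu=1/q$ and denote by a prime the derivative ${\rm d}/{\rm d}\lambda=H\,{\rm d}/{\rm d}t$. With $J=\Delta(\beta_+p_+)+\Delta(\beta_-p_-)$, Hamilton's equations imply
\begin{equation}\label{eom}
t'=H,\quad \beta'=p,\quad H'=-2W,\quad p'=-\tfrac12\partial_\beta W,\quad J'=E-\tfrac12S\cdot\partial_SW .
\end{equation}

The billiard is described by the Misner--Chitre variables
\begin{equation}
\rho=\sqrt{t^2-|\beta|^2},\qquad \tau=\ln\rho,\qquad \xi=\beta/t .
\end{equation}
The point $\xi$ lies in the Klein model of the hyperbolic plane, and the table is the triangle $w_i\cdot\xi<1$. We choose the unit of length, and thereby the origin of $t$, such that $A_i\leq e^{-3}$ throughout the collapse. Appendix~\ref{a:Conf} shows that this is possible and that $\xi$ then stays on the table.

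The hyperbolic speed $v$ of $\xi$ with respect to $\tau$ satisfies
\begin{equation}\label{v}
P^2(1-v^2)=\rho^2M^2,\qquad P=\rho\rho'=tH-\beta\cdot p,\qquad M^2=H^2-|p|^2=E+W .
\end{equation}
In the classical billiard, $v=1$ and $P$ is constant. The latter is Misner's adiabatic invariant \cite{QC,Billiards}. Finally, the instantaneous Kasner exponents of the mean geometry are
\begin{equation}
k_i=\frac{1}{3}\frac{{\rm d}x_i}{{\rm d}t}=\frac{1-w_i\cdot\eta}{3},\qquad \eta=\frac{{\rm d}\beta}{{\rm d}t}=\frac pH .
\end{equation}
They sum to one. A classical Kasner epoch has $\sum k_i^2=1$ and generically one negative exponent, and BKL oscillations consist of repeated changes of sign of the $k_i$.

Our main result is that, for every closure in (a) or (b) and all initial data with $H>0$, the following statements hold. (We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.)
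\begin{itemize}
\item[(i)] \emph{The solution extends to $t\to\infty$. At late times $H\asymp t^{-\nu}$, both principal widths are $\asymp t^{\nu}$, and $\xi$ remains in a compact subset of the open triangle.}
\item[(ii)] \emph{The billiard motion dies out:}
\begin{equation}\label{main}
\int^\infty v^2\,{\rm d}\tau<\infty,\qquad v\to0,\qquad \liminf_{t\to\infty}k_i>0\quad(i=1,2,3).
\end{equation}
\emph{In particular, there are only finitely many BKL oscillations.}
\item[(iii)] \emph{For Gaussian states, $\limsup\sum k_i^2\leq1/2$. For diagonal $S$, $k_1-k_2\to0$. For a single-width Gaussian, all $k_i\to1/3$.}
\end{itemize}
The proofs are given in Apps.~\ref{a:Conf}--\ref{a:Kasner}. The preferred axis in (iii) reflects the fact that a diagonal $S$ breaks the triangular symmetry.

The mechanism is simplest for a Gaussian. Since $A_i$ is bounded, the variance of $\ln\hat a_i$ cannot exceed $x_i/2$. The widths therefore grow at most like $\sqrt t$, and the uncertainty relation keeps $E$ above a multiple of $\hbar^2/t$. The classical $H^2$ decays like $1/t^2$, so $E$ must eventually become important, however small $\hbar$ is. According to (\ref{v}), it acts as a mass for the billiard ball.

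This observation becomes a proof because the walls are asymptotically invariant under the scaling $(t,\beta,S)\to(\mu t,\mu\beta,\mu^\nu S)$. The generator of this scaling is $D=P-\nu J$, a quantum extension of Misner's invariant. Its virial identity gives
\begin{equation}\label{K}
\frac{{\rm d}\ln K}{{\rm d}\tau}=-2(1-\nu)\,v^2+\text{integrable terms},\qquad K=\frac{D^2}{\rho^{2(1-\nu)}} .
\end{equation}
In the classical billiard, $K$ decays exponentially forever. Here the uncertainty relation keeps it away from zero, so $v^2$ must be integrable.

For Gaussian states the estimate is explicit (App.~\ref{a:Duration}).
\begin{itemize}
\item[(iv)] \emph{The limit of $K$ is at least $4\hbar^2$. From any instant with $t_0\geq3\ln(1/\hbar)$,}
\begin{equation}\label{budget}
\int_{\tau_0}^\infty v^2\,{\rm d}\tau\leq\ln\frac{K(\tau_0)}{4\hbar^2}+\frac{2}{\sqrt{\rho_0}}+6e^{-t_0/12}.
\end{equation}
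\end{itemize}
The total Misner--Chitre time that can still be spent at speeds $v\geq v_0$ is at most $v_0^{-2}$ times the right-hand side. This bound grows only logarithmically with the quantum number $D/\hbar$.

We now turn to two measures of chaos. The first is the number of distinguishable histories, which grows exponentially in $\tau$ for the classical billiard. The second is the dimension of basin boundaries, for which exits must be specified.

We use the wedges of Ref.~\cite{Long}, Eq.~(30), in which no classical wall is being approached. For a fixed small $\epsilon>0$, a solution is thus said to exit when it first enters the region
\begin{equation}\label{exit}
k_1,k_2,k_3>0,\qquad A<\epsilon H^2 .
\end{equation}
The second condition ensures that it is not in the middle of a reflection. The outcome is the index of the largest $k_i$ at that moment, with ties resolved in favor of the smaller index. For $E=0$, (\ref{exit}) reduces to three small windows at the corners, similar to those of Ref.~\cite{Farey}. Appendix~\ref{a:Entropy} proves the following.
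\begin{itemize}
\item[(v)] \emph{For a compact set of initial data, the number of late-time histories $\xi(\tau)$ of duration $T\geq 2$ that can be distinguished at resolution $\delta$ is at most $\exp(C_\delta\sqrt T\ln T)$. Their entropy therefore vanishes.}
\item[(vi)] \emph{Every solution exits, so the repeller of non-exiting solutions is empty. In any closed rectangle of analytically parameterized initial data, the basin boundaries have box-counting dimension at most one.}
\end{itemize}
The dimensions quoted from Refs.~\cite{Letter,Long} are finite-resolution values for the numerical exit prescription used there. Statement (vi) is exact and refers to (\ref{exit}); we do not claim it for other prescriptions. Statements (i), (ii) and (v) also have counterparts in all finite-volume billiards with exponential walls, in any dimension (App.~\ref{a:Other}).

These results have three limitations. First, they concern the mean geometry. The rapid oscillations of the widths may remain irregular, so we make no claim about Lyapunov exponents in the full phase space. Nor have we shown that the $k_i$ converge when there are two independent widths. Secondly, the statements are asymptotic, while little chaos develops before the Planck scale is reached \cite{Planck}.

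Thirdly, these are theorems about quasiclassical closures, which need not reproduce the evolution of the wave function \cite{Spurious}. The averages in (\ref{W}) are dominated by the tails of the distribution. Misner's adiabatic estimate for a wave function confined by the walls gives $H\propto1/t$ \cite{QC}. This formally corresponds to $\nu=1$, where the damping in (\ref{K}) vanishes. If that estimate is correct, (i) shows that no closure in (a) or (b) remains accurate all the way to the singularity. Within these closures, the reduction of chaos found in Ref.~\cite{Letter} is followed by the end of the Mixmaster oscillations.

\begin{appendix}

\section{Confinement of the widths}\label{a:Conf}

Throughout the appendices, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\hbar$, on the closure, and on a compact set containing the initial data.

For a diagonal $S$, the last equation in (\ref{eom}) follows from $J=\sum_\pm s_\pm p_{s_\pm}$ and Hamilton's equations. The same calculation applies if the Hamiltonian is restricted to a single width. For a correlated Gaussian, $\partial W/\partial\Sigma=\frac12\partial_\beta^2W$, so the second moments evolve as in a harmonic potential with Hessian $\frac12\partial_\beta^2W$. This linear canonical evolution preserves the uncertainty relations. It gives $J'=E-\frac12{\rm tr}(\Sigma\,\partial_\beta^2W)$, which is again (\ref{eom}).

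In all cases, $(|S|^2)'=2J$. If $s$ denotes the smaller principal width, then
\begin{equation}\label{unc}
|J|\leq|S|\sqrt E,\qquad E\geq\frac{\hbar^2}{4}{\rm tr}\,\Sigma^{-1}\geq\max\Big(\frac{\hbar^2}{4s^2},\frac{\hbar^2}{|S|^2}\Big).
\end{equation}

Let $\Lambda(u)=\ln\langle e^{u\cdot Z}\rangle$ and $u_i=S^Tw_i$. The terms of the potential are
\begin{equation}\label{AB}
A_i=e^{-4x_i+\Lambda(4u_i)},\qquad B_{ij}=e^{-2x_i-2x_j+\Lambda(2u_i+2u_j)}=:\theta_{ij}\sqrt{A_iA_j}.
\end{equation}
Integrating (\ref{tail}) gives $L=L_0|z|^q+O(\ln(2+|z|))$. Here $L_0>0$, because $L$ is strictly convex and even and so grows at least linearly. In both classes we therefore have $\Lambda(u)\asymp|u|^q$ for $|u|\geq c$, as well as
\begin{equation}\label{hom}
\nu\,u\cdot\partial_u\Lambda-\Lambda=O(\ln(2+|u|)).
\end{equation}
The left-hand side vanishes for a Gaussian.

We will use the identities
\begin{equation}\label{ids}
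\sum_ix_i=3t,\quad\sum_{i<j}x_ix_j=3\rho^2,\quad\sum_i|u_i|^2=6|S|^2,\quad\sum_{i<j}|u_i-u_j|^2=18|S|^2 .
\end{equation}
If three vectors add up to zero, the second longest has at least one sixth of the total squared length. Hence two of the $|u_i|$ are at least $|S|$, and two of the $|u_i-u_j|^2$ are at least $3|S|^2$. Moreover, $|u_i|\geq2s$ for all $i$.

We first show that, as long as $s\geq c$,
\begin{equation}\label{theta}
\text{all }\theta_{ij}\leq e^{-cs^q},\qquad\text{and two of them obey }\theta_{ij}\leq e^{-c|S|^q}.
\end{equation}
For a Gaussian this follows from $\theta_{ij}=\exp(-2|u_i-u_j|^2)$. In class (b),
\[
\ln\theta_{12}=-L(4\sqrt3s_-),\qquad
\ln\theta_{13}=\ln\theta_{23}=-\tfrac12L(8s_+)-G(2s_+)-G(2\sqrt3s_-),
\]
where $G(z)=\frac12L(2z)-L(z)$. This function is positive for $z>0$ and asymptotic to $(2^{q-1}-1)L_0z^q$, which gives (\ref{theta}).

The classical potential obeys $V\geq-1/2$, so its average satisfies $W\geq-e^{-4t}$. For $s\geq c$ we have the stronger bound
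\begin{equation}\label{coercive}
A\leq C\,(W+2e^{-4t}).
\end{equation}
To prove it, choose $\kappa\in(0,1)$ such that all $\theta_{ij}\leq1-\kappa$. Each term $2B_{ij}$ is then at most $(1-\kappa)A$. If two of these terms are at most $\kappa A/4$, we obtain $3W\geq\kappa A/2$. This happens if $|S|$ is sufficiently large, by (\ref{theta}), and also if $\min A_i\leq(\kappa/8)^2A$. In the remaining case $|S|$ is bounded and $A\leq C(A_1A_2A_3)^{1/3}\leq Ce^{-4t}$. In all cases, (\ref{coercive}) follows.

Now consider a solution with $H>0$ initially. Since
\begin{equation}\label{Hprime}
H'=2(|p|^2+E-H^2)\geq2E-2H^2,
\end{equation}
$H$ stays positive. The quantity $H^2+e^{-4t}$ has derivative $-4H(W+e^{-4t})\leq0$, and it bounds $|p|^2+E$ from above. Thus all momenta are bounded, $s\geq c$, and $\beta$ and $|S|$ grow at most linearly in $\lambda$. The solution therefore exists for all later $\lambda$, and (\ref{coercive}) gives $A\leq C$.

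The equations are invariant under multiplying all $a_i$ by a constant, and the momenta and $\hbar$ by its square. We use this change of units to arrange $A_i\leq e^{-3}$, that is,
\begin{equation}\label{walls}
4x_i\geq3+\Lambda(4u_i).
\end{equation}
In particular, $\xi$ lies on the table and $\rho\geq3/4$. Two of the $x_i$ are at least $c|S|^q$, so (\ref{ids}) and (\ref{unc}) imply
\begin{equation}\label{floor}
|S|\leq C\rho^\nu,\qquad E\geq c\rho^{-2\nu}\geq ct^{-2\nu}.
\end{equation}

If $t$ were bounded, (\ref{Hprime}) and (\ref{floor}) would keep $H=t'$ away from zero, which is a contradiction. Hence $t\to\infty$. From some time $t_1\leq C$ onward, $E\geq2e^{-4t}$, and so
\begin{equation}\label{mass}
H^2\geq M^2\geq E/2\geq c\rho^{-2\nu}.
\end{equation}
Finally, (\ref{coercive}) and $H'=-2W$ give
\begin{equation}\label{intA}
\int_{t\geq t_1}A\,{\rm d}\lambda\leq C\Big(H(t_1)+\int_{t_1}^\infty\frac{e^{-4t}}{H}\,{\rm d}t\Big)\leq C .
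\end{equation}

\section{Monotonic quantity}\label{a:Mono}

For $t\geq t_1$ we have $t>|\beta|$ and $H>|p|$. Therefore $P>0$ and $v<1$, and (\ref{v}), (\ref{unc}), (\ref{floor}) and (\ref{mass}) yield
\begin{equation}\label{Plow}
P\geq\rho M\geq c\rho^{1-\nu},\qquad |J|\leq\sqrt2\,|S|M\leq C\rho^{\nu-1}P .
\end{equation}
Since $\rho'=P/\rho\geq c\rho^{-\nu}$, the radius $\rho$ increases to infinity.

Choose a constant $\rho_1\geq\max(e,t_1)$ such that $|J|\leq P/2$ for $\rho\geq\rho_1$. The lower bound on $\rho'$ shows that $\rho_1$ is reached within a bounded interval of $\lambda$ after $t_1$. At that moment $t$, $P\leq2tH$ and $K$ are therefore at most $C$. From then on,
\begin{equation}\label{Klow}
D\geq P/2,\qquad |P/D-1|\leq C\rho^{\nu-1},\qquad K\geq c .
\end{equation}

Let ${\cal L}=t\partial_t+\beta\cdot\partial_\beta+\nu S\cdot\partial_S$. Using (\ref{eom}) and $\partial_tW=-4W$, we find
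\begin{equation}\label{virial}
D'=(1-\nu)M^2+R,\qquad R=\nu W+\tfrac12{\cal L}W .
\end{equation}
Because $\tau'=P/\rho^2$, Eq.~(\ref{v}) turns this into the exact identity
\begin{equation}\label{exact}
\frac{{\rm d}\ln K}{{\rm d}\tau}=-2(1-\nu)v^2+2(1-\nu)(1-v^2)\Big(\frac PD-1\Big)+\frac{2R}{D\tau'} .
\end{equation}
The second term is absolutely integrable by (\ref{Klow}).

To estimate the third term, let $F$ be any of the $A_i$ or $B_{ij}$. Then $F\leq\min(1,A)$, and (\ref{AB}), (\ref{hom}) and (\ref{floor}) give
\[
{\cal L}F=F\ln F+O(F\ln\rho).
\]
Treating $F\geq\rho^{-2}$ and $F<\rho^{-2}$ separately shows that $F|\ln F|\leq2(F+\rho^{-2})\ln\rho$. Hence $|R|\leq C(A+\rho^{-2})\ln\rho$, and
\[
\int\frac{|R|}{D}\,{\rm d}\lambda\leq C\int A\,\frac{\ln\rho}{P}\,{\rm d}\lambda+C\int\frac{\ln\rho}{P^2}\,{\rm d}\tau\leq C .
\]
In the last step we have used (\ref{intA}) and (\ref{Plow}), which apply because $\nu<1$. This proves (\ref{K}). Together with $K\geq c$, it implies
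\begin{equation}\label{L2}
\int_{\ln\rho_1}^\infty v^2\,{\rm d}\tau\leq C,\qquad K\asymp1,\qquad K\to K_\infty>0 .
\end{equation}

The upper bound on $K$ now gives $E\leq2P^2/\rho^2\leq C\rho^{-2\nu}$. By (\ref{unc}), $s\geq c\rho^\nu$, and then (\ref{walls}) gives $x_i\geq c\rho$ for all $i$. Since $\max x_i\geq t$, we obtain $3\rho^2\geq c\rho t$. Thus $\rho\asymp t$ and $x_i\geq ct$, so $\xi$ stays in a compact subset of the open triangle. Finally, $P=tH(1-\xi\cdot\eta)$ with $|\eta|<1$ gives $H\asymp t^{-\nu}$. This proves (i).

\section{Late-time Kasner exponents}\label{a:Kasner}

On the compact set just found, the hyperbolic and Euclidean metrics are comparable, and ${\rm d}\tau/{\rm d}\ln t=(1-\xi\cdot\eta)/(1-|\xi|^2)\asymp1$. Since ${\rm d}\xi/{\rm d}\ln t=\eta-\xi$, we have $v\asymp|\eta-\xi|$. Therefore $|\eta-\xi|^2$ is integrable in $\ln t$.

By (i) and (\ref{theta}), $B_{ij}\leq e^{-ct}A$. At late times, then, $W\asymp A$ and $|\partial_\beta W|\leq CW$. It follows that $H$ decreases and
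\begin{equation}\label{etavar}
|\eta'|\leq-C(\ln H)' .
\end{equation}
The convergence of $K$ and $P/D\to1$ give
\begin{equation}\label{Hasym}
H=\big(\sqrt{K_\infty}+o(1)\big)\,t^{-\nu}\,\frac{(1-|\xi|^2)^{(1-\nu)/2}}{1-\xi\cdot\eta}.
\end{equation}

Fix a small $\delta>0$. For all sufficiently large $t$, each of the intervals $[e^{-\delta}t,t]$ and $[t,e^\delta t]$ contains an instant at which $|\eta-\xi|\leq\delta$. Between these two instants $\xi$ varies by $O(\delta)$. By (\ref{Hasym}), the values of $\ln H$ at the two instants differ by $O(\delta)+o(1)$. By (\ref{etavar}), the total variation of $\eta$ between them is of the same order.

Hence $\limsup|\eta-\xi|\leq C\delta$ for every $\delta$, which means that $v\to0$ and
\begin{equation}\label{kx}
k_i=\frac{x_i}{3t}+o(1)\geq c .
\end{equation}
Since the solution is analytic, each $k_i$ changes sign only finitely often before this bound takes effect. This proves (ii).

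For (iii), we show that all three walls keep acting on the packet. If $(i,j,l)$ is a permutation of $(1,2,3)$, the equations of motion give
\[
(x_j+x_l)'=3H(k_j+k_l),\qquad (x_j+x_l)''=-4A_i+O(e^{-ct}A).
\]
On an interval $T\leq t\leq eT$ with $T\to\infty$, the Kasner exponents vary by $o(1)$, while $H$ falls by the factor $e^{-\nu}+o(1)$. Thus $(x_j+x_l)'$ decreases by at least $cT^{-\nu}$, and $\int A_i\,{\rm d}\lambda\geq cT^{-\nu}$ over this interval.

The length of the interval in $\lambda$ is at most $CT^{1+\nu}$. It therefore contains an instant with $A_i\geq cT^{-1-2\nu}$, at which
\begin{equation}\label{touch}
4x_i=\Lambda(4u_i)+O(\ln T),\qquad 4x_j\geq\Lambda(4u_j),\qquad 4x_l\geq\Lambda(4u_l).
\end{equation}
By (\ref{kx}), any resulting inequality between the Kasner exponents holds on the whole interval up to $o(1)$.

For diagonal $S$ we have $\Lambda(4u_1)=\Lambda(4u_2)$. Applying (\ref{touch}) with $i=1$ and $i=2$ gives $k_1-k_2\to0$. For a single-width Gaussian all three values of $\Lambda$ agree, so $k_i\to1/3$.

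For any Gaussian, $\Lambda(4u_i)=8|u_i|^2$ and $|u_i|\leq|u_j|+|u_l|$. Hence $\sqrt{k_i}\leq\sqrt{k_j}+\sqrt{k_l}+o(1)$ for each $i$. By Heron's formula, these triangle inequalities imply
\[
1-2\sum_ik_i^2=2\sum_{i<j}k_ik_j-\sum_ik_i^2\geq-o(1),
\]
which completes the proof of (iii).

\section{Duration of the oscillatory regime}\label{a:Duration}

For a Gaussian, (\ref{walls}) gives $x_i\geq2|u_i|^2$. A direct calculation shows that $\sum_{i<j}|u_i|^2|u_j|^2=9|S|^4+12\det\Sigma$. Therefore
\[
\rho^2\geq12|S|^4+16\det\Sigma\geq64\det\Sigma .
\]
Since $E\geq\hbar^2/(2\sqrt{\det\Sigma})$, we obtain $\rho E\geq4\hbar^2$. Then $P^2/\rho\geq\rho(E-e^{-4t})$ gives $K_\infty\geq4\hbar^2$.

Now let $t\geq t_0\geq3\ln(1/\hbar)$. We have $E\geq4e^{-2t/3}/t\geq2e^{-4t}$, so $M^2\geq E/2$. It follows that
\[
\tfrac12|J|\leq2^{-1/2}12^{-1/4}\rho^{-1/2}P\leq0.4\,\rho^{-1/2}P<P/2 .
\]
Consequently,
\begin{equation}\label{expl}
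P/D-1\leq0.8\,\rho^{-1/2},\qquad DH\geq\tfrac12\rho M^2\geq\hbar^2 .
\end{equation}

It remains to bound $R$ from above. For a Gaussian ${\cal L}F=F\ln F$ exactly, so
\[
6R=2\sum_{i<j}g(B_{ij})-\sum_ig(A_i),\qquad g(y)=-y(1+\ln y).
\]
On $0<y\leq e^{-3}$, the function $g$ is positive, increasing, and convex as a function of $\ln y$. Since $B_{ij}\leq\sqrt{A_iA_j}$, we have $2g(B_{ij})\leq g(A_i)+g(A_j)$. Any one of the three $B$-terms can thus be absorbed by the $A$-terms.

We claim that two of the $B_{ij}$ are at most $e^{-6t/7}$. If $|S|^2\geq t/7$, this follows because two of the $\theta_{ij}$ are at most $e^{-6|S|^2}$. If $|S|^2\leq t/7$, the identity $A_1A_2A_3=e^{-12t+48|S|^2}$ gives $\min A_i\leq e^{-12t/7}$, and the claim holds for the two $B_{ij}$ containing that index.

Absorbing the remaining term and using $g(y)\leq3y^{7/8}$, we find $R\leq2e^{-3t/4}$. With (\ref{expl}),
\[
\int_{t\geq t_0}\frac{2R}{D}\,{\rm d}\lambda\leq\frac{4}{\hbar^2}\int_{t_0}^\infty e^{-3t/4}\,{\rm d}t\leq6e^{-t_0/12}.
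\]
Integrating (\ref{exact}) with $\nu=1/2$ now gives (\ref{budget}).

\section{Entropy and basin boundaries}\label{a:Entropy}

The Klein metric dominates the Euclidean one, so $|{\rm d}\xi/{\rm d}\tau|\leq v$. By (\ref{L2}) and the Cauchy--Schwarz inequality, a segment of any history with $\rho\geq\rho_1$ and duration $h$ has length at most $\sqrt{Ch}$. The constant is uniform on a compact set of initial data.

Fix a finite $\delta$-net in the unit disk and a grid of times with spacing $\delta^2/C$. Record the net point closest to $\xi$ at the first time. Record a new closest point, together with its time, whenever $\xi$ at a grid time is more than $2\delta$ away from the last recorded point.

The resulting list determines $\xi(\tau)$ to within $3\delta$. Between successive entries the history travels at least $\delta$, so a list for duration $T$ has at most $1+\sqrt{CT}/\delta$ entries. There are at most $C_\delta T$ choices for each entry, which proves (v).

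For (vi), the first condition in (\ref{exit}) holds at all late times by (ii). If the second condition failed at all late times, we would have
\[
{\rm d}\ln H/{\rm d}t=-2W/H^2\leq-c\epsilon,
\]
contradicting $H\asymp t^{-\nu}$. Hence every solution exits. The region (\ref{exit}) is open, so the first entry time is an upper semicontinuous function of the initial data. It is therefore bounded on a closed rectangle.

On this bounded time interval, the flow is real analytic in time and in the initial data. Each basin is thus defined from restricted analytic functions by finitely many inequalities and quantifiers. Sets defined in this way are globally subanalytic, and the boundary of such a set in the plane is subanalytic of dimension at most one \cite{Dries}. A bounded globally subanalytic set of dimension $d$ can be covered by $O(\delta^{-d})$ balls of radius $\delta$ \cite{Tame}. This proves (vi).

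\section{Other cosmological billiards}\label{a:Other}

Let $\beta\in{\mathbb R}^n$, and take the Gaussian average of a finite sum of exponential walls,
\[
W=\sum_jA_j,\qquad A_j=c_j\exp\big(-\ell_j+\tfrac12|S^Tw_j|^2\big),\qquad\ell_j=\kappa_jt-w_j\cdot\beta ,
\]
with $c_j,\kappa_j>0$. We assume that the polytope $\Pi=\{\xi:w_j\cdot\xi\leq\kappa_j\}$ lies in the closed unit ball, so that it has finite hyperbolic volume. This includes the Toda models built from the dominant walls of the chaotic billiards in Ref.~\cite{Billiards}, such as that of $E_{10}$, with the time axis chosen inside the chamber.

The only change in (\ref{eom}) is that $H'=-\frac12\sum_j\kappa_jA_j$. Thus $H$ decreases, $H^2\geq M^2\geq E>0$, the $A_j$ are bounded, and $\int W{\rm d}\lambda\leq C$. Shifting the origin of $t$ rescales the $c_j$, and we can use it to arrange $\ell_j\geq\frac12|S^Tw_j|^2$. Then $t>0$ and $\xi\in\Pi$.

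We need a replacement for (\ref{ids}). Write $\xi=\sum_am_ae_a$ as a convex combination of the vertices of $\Pi$, with $m_1$ the largest weight. Since $|e_a|\leq1$,
\[
1-|\xi|^2\geq\sum_{a<b}m_am_b|e_a-e_b|^2\geq c\,(1-m_1)\geq c\,|\xi-e_1| .
\]
For each wall through $e_1$, this gives
\begin{equation}\label{vertex}
\ell_j=t\,w_j\cdot(e_1-\xi)\leq C\rho^2/t .
\end{equation}
The normals of these walls span ${\mathbb R}^n$. Hence $|S|^2\leq C\rho^2/t\leq C\rho$, which is (\ref{floor}) with $\nu=1/2$. In particular, $H\geq ct^{-1/2}$ and $t\to\infty$.

Since ${\cal L}A_j=A_j\ln(A_j/c_j)$, the derivation of (\ref{L2}) applies without further change. As before, it gives $s^2\geq c\rho$, and therefore $\ell_j\geq c\rho$ for all $j$. Equation (\ref{vertex}) then yields $\rho\asymp t$, which proves (i) with $\Pi$ in place of the triangle.

Finally, $|p'|\leq C|H'|$ implies (\ref{etavar}), so $v\to0$ follows as in App.~\ref{a:Kasner}. Consequently,
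\[
{\rm d}\ell_j/{\rm d}t=\ell_j/t+o(1)\geq c,
\]
and the mean position eventually recedes from every wall. The counting argument for (v) is unchanged.

\end{appendix}

\end{document}
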